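\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rep}{\tilde\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\sph}{sph}

\begin{document}
\title{Set representations of graphs and hypergraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rep(G)$ be the least $t$ for which the vertices of a $k$-uniform hypergraph $G$ can be assigned subsets of $[t]$ so that the edges are the $k$-tuples whose intersection size reaches a fixed threshold. For $n$ vertices and maximum degree $d$, we show that the largest value of $\rep(G)$ is $d^{2+o(1)}\log n$ for every even $k$, is $d^{1+o(1)}\log n$ for $k=3$, and is at most $d^{3/2+o(1)}\log n$ for every odd $k$, provided that $n$ exceeds a fixed power of $d$. Our lower bound for graphs holds for arbitrary real vectors in place of sets. Thus the bound of Eaton and R\"odl on set representations and the bound of Frankl and Maehara on sphericity are both optimal up to a factor $O(\log d)$.
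\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a $k$-uniform hypergraph, or \textit{$k$-graph}, which we identify with its edge set. For an integer $p\geq 1$, a \textit{$p$-representation} of $G$ on $[t]$ assigns a set $S_v\subseteq [t]$ to every vertex so that, for distinct $v_1,\ldots,v_k$,
\[
\{v_1,\ldots,v_k\}\in G\quad\Longleftrightarrow\quad |S_{v_1}\cap\dots\cap S_{v_k}|\geq p .
\]
We write $\theta_p(G)$ for the least possible $t$ and set $\rep(G)=\min_p\theta_p(G)$.

The parameter $\theta_1$ equals the clique covering number, and its study goes back to Erd\H{o}s, Goodman and P\'osa \cite{EGP}. Alon \cite{A} proved that $\theta_1(G)=O(d^2\log n)$ for every $n$-vertex graph whose complement has maximum degree $d$, and Eaton and R\"odl \cite{ER} showed that this is tight up to a factor $O(\log d)$. R\"odl and Sales \cite{RS} initiated the study of the corresponding problem for $k$-graphs.

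If the degree condition is imposed on $G$ itself, then a representation of logarithmic size requires a growing threshold, and $\rep$ is the natural parameter. Eaton and R\"odl \cite{ER} proved in 1996 that graphs of maximum degree $d$ satisfy $\rep(G)=O(d^2\log n)$, and that some of them satisfy $\rep(G)=\Omega(d\log (n/d))$. For $k\geq 3$, Basu, Johnston, R\"odl and Sales \cite{BJRS} obtained the bounds $\Omega(d\log n)$ and $O(d^3\log n)$ and posed the problem of closing the gap.

In this paper we determine the exponent of $d$ for every even $k$, including $k=2$, and for $k=3$. The answer depends on parity: the exponent equals $2$ if and only if $k$ is even.

\section{Results}\label{sec:results}

Let $\rep(n,d,k)$ be the maximum of $\rep(G)$ over all $k$-graphs with $n$ vertices and maximum degree at most $d$.

\begin{theorem}\label{th:even}
For every even $k\geq 2$ there are positive constants $c_1,c_2,C$ such that
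\[
c_1\frac{d^2}{\log d}\log n\leq \rep(n,d,k)\leq c_2d^2\log n
\]
whenever $d\geq 3$ and $n\geq d^C$. An upper bound of this form holds for every $k\geq 2$ and all $n,d\geq 2$.
\end{theorem}

There are only $n^{O(dn)}$ hypergraphs to represent, so a direct count of representations cannot give more than $\Omega(d\log n)$. Our lower bound is geometric. The \textit{dot product dimension} $\rho(G)$ of a graph (see \cite{RRS,FSTZ}) is the least $t\geq 1$ for which there are vectors $x_v\in\RR^t$ and a real $p$ such that distinct $u,v$ are adjacent exactly when $\langle x_u,x_v\rangle\geq p$. Indicator vectors show that $\rho(G)\leq\rep(G)$ if $G$ has an edge.

\begin{theorem}\label{th:dot}
There are absolute constants $c,C>0$ such that for $d\geq 3$ and $n\geq d^C$ some bipartite graph $G$ with $n$ vertices and maximum degree at most $d$ satisfies
\[
\rho(G)\geq c\,\frac{d^2}{\log d}\log n .
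\]
\end{theorem}

The \textit{sphericity} $\sph(G)$ is the least dimension in which $G$ is an intersection graph of unit balls. Moving the centres onto a very large sphere shows that $\rho(G)\leq\sph(G)+1$. Frankl and Maehara \cite{FM} deduced from the Johnson--Lindenstrauss lemma that $\sph(G)=O(d^2\log n)$. By Theorem \ref{th:dot}, their bound is also tight up to a factor $O(\log d)$.

Hypergraphs of odd uniformity have much smaller representations.

\begin{theorem}\label{th:odd}
Let $n,d\geq 2$.
\begin{enumerate}
\item[i)] There is an absolute constant $c$ such that $\rep(n,d,3)\leq c\,d(\log d)^8\log n$.
\item[ii)] For every odd $k\geq 3$ and $\eps>0$ there is $c=c(k,\eps)$ such that $\rep(n,d,k)\leq c\,d^{3/2+\eps}\log n$.
\end{enumerate}
\end{theorem}

Part i) matches the lower bound of \cite{BJRS} up to the power of $\log d$. For \textit{linear} $k$-graphs, in which two edges share at most one vertex, we find the exact order of magnitude. Let $\rep_{\rm lin}(n,d,k)$ be the maximum restricted to this class.

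\begin{theorem}\label{th:linear}
For every $k\geq 3$ there are $c_1,c_2>0$ such that for $n\geq n_0(k)$ and $1\leq d\leq n/k$,
\[
c_1d\log n\leq\rep_{\rm lin}(n,d,k)\leq c_2d\log n .
\]
\end{theorem}

Our last result accounts for the factor $\log d$ that remains for graphs. Let $L_S(n,\eps)$ be the least $t$ such that $\RR^t$ contains at least $n$ unit vectors with pairwise inner products at most $\eps$. Let $L_B(n,\eps)$ be the least $t$ such that $\{\pm1\}^t$ contains $n$ vectors with pairwise inner products in $[-\eps t,\eps t]$.

\begin{theorem}\label{th:codes}
For sufficiently large $d$ and all $n\geq 2d$,
\[
L_S\left(\frac{n}{(100d)^2},\frac{300}{d}\right)\leq\rep(n,d,2)\leq L_B\left(n+1,\frac1{100d}\right)+O(d^{7/4}\log n).
\]
\end{theorem}

For small $\eps$ and large $n$, both $L_S$ and $L_B$ are $O(\eps^{-2}\log n)$ by random choice and $\Omega(\eps^{-2}\log n/\log(1/\eps))$ by the linear programming bounds \cite{KL,MRRW}. The gap between these estimates is a classical problem of coding theory. Improving either bound on $\rep(n,d,2)$ by an unbounded factor would improve one of these estimates by an unbounded factor.

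Section \ref{sec:upper} contains the constructions for Theorems \ref{th:even}, \ref{th:odd} and \ref{th:codes}, and Section \ref{sec:lower} contains the geometric lower bound. The two sections are independent. Linear hypergraphs are treated in Section \ref{sec:linear}. Implicit constants depend only on $k$, and on $\eta$ where that parameter appears.

\section{Upper Bounds of Theorems \ref{th:even}, \ref{th:odd} and \ref{th:codes}}\label{sec:upper}

We first reduce the problem to finding a random vector with prescribed moments. Let $V=V(G)$ and $n=|V|$. For $x\in\RR^V$ and $T\subseteq V$, put $x_T=\prod_{v\in T}x_v$. Let $\one_G(T)$ be $1$ if $T$ is an edge and $0$ otherwise. In statements about moments, $T$ ranges over all sets with $1\leq |T|\leq k$.

\begin{lemma}\label{lem:sample}
Let $0<\tau\leq 1$. If a random vector $x\in[-1,1]^V$ satisfies
$|\EE x_T-\tau\one_G(T)|\leq 2^{-k-2}\tau$ for all $T$, then $\rep(G)=O(\tau^{-2}\log n)$.
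\end{lemma}

\begin{proof}
Given $x$, form a set $W$ by including each $v$ independently with probability $(1+x_v)/2$. For every $k$-set $e$,
\[
2^k\,\PP(e\subseteq W)=1+\sum_{\emptyset\neq T\subseteq e}\EE x_T .
\]
This is at least $1+3\tau/4$ if $e\in G$, and at most $1+\tau/4$ otherwise. Take independent copies $W_1,\ldots,W_t$ of $W$ and let $S_v=\{j: v\in W_j\}$. By Hoeffding's inequality, the intersection size of a given $k$-set falls on the wrong side of $2^{-k}(1+\tau/2)t$ with probability $e^{-\Omega(\tau^2t)}$. This is less than $n^{-k}$ for a suitable $t=O(\tau^{-2}\log n)$.
\end{proof}

The upper bound of Theorem \ref{th:even} follows quickly. As in \cite{BJRS}, we start from a decomposition into matchings.

\begin{proposition}\label{prop:general}
Every $k$-graph of maximum degree at most $d$ satisfies $\rep(G)=O(d^2\log n)$.
\end{proposition}

\begin{proof}
Greedily partition $G$ into $kd$ matchings, some possibly empty, and pick one of them, $M$, uniformly at random. Choose $x\in\{\pm1\}^V$ uniformly subject to $x_e=1$ for all $e\in M$. Given $M$, the expectation of $x_T$ vanishes unless $T$ is a union of edges of $M$. Hence $\EE x_T=\one_G(T)/(kd)$, and Lemma \ref{lem:sample} applies.
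\end{proof}

In view of Proposition \ref{prop:general}, we may assume for the rest of this section that $d$ is sufficiently large. It will be convenient to allow unbounded vectors. Call a random vector $x\in\RR^V$ \textit{$r$-tame} if, after conditioning on some auxiliary random choice, each $x_v$ is a polynomial of degree at most $r$ in independent uniform signs or in independent standard Gaussians, with second moment at most $3$.

\begin{lemma}\label{lem:tame}
Let $\eta>0$, $1\leq r\leq k$, $d\geq d_0(k,\eta)$ and $1/d\leq\tau\leq 1$. If an $r$-tame vector satisfies $|\EE x_T-\tau\one_G(T)|\leq\tau d^{-\eta}$ for all $T$, then $\rep(G)=O(\tau^{-2}(\log d)^{kr}\log n)$.
\end{lemma}

\begin{proof}
The hypercontractive inequality (see \cite{OD}) states that such a polynomial $f$ satisfies $\|f\|_q\leq(q-1)^{r/2}\|f\|_2$ for $q\geq2$. Hence $\|x_v\|_q\leq 2q^{r/2}$. Taking $q=10\log d$ and $L=6q^{r/2}$, we obtain $\PP(|x_v|>L)\leq d^{-10}$. Replace $x_v$ by $0$ whenever $|x_v|>L$. Since $\|x_T\|_2=O(1)$ by H\"older's inequality, this changes $\EE x_T$ by $O(d^{-5})$. After division by $L$, the vector satisfies the hypothesis of Lemma \ref{lem:sample} with $\tau L^{-k}$ in place of $\tau$.
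\end{proof}

We next prove Theorem \ref{th:odd}.i). Unwanted second moments can be cancelled by Gaussian noise as long as the covariance matrix has bounded norm. To keep the norm bounded, we treat an eigenspace with eigenvalue about $\lambda$ on an event of probability $1/\lambda$.

\begin{proposition}\label{prop:three}
Every $3$-graph of maximum degree at most $d$ satisfies $\rep(G)=O(d(\log d)^8\log n)$.
\end{proposition}

\begin{proof}
Fix a partition $V=V_1\cup V_2\cup V_3$. Let $a\in\RR^{V_1}\otimes\RR^{V_2}\otimes\RR^{V_3}$ have entry $d^{-1/2}$ at each transversal edge of $G$ and $0$ elsewhere. Write $a_v$ for its slice at the vertex $v$, and let $\Gamma_i=(\langle a_u,a_v\rangle)_{u,v\in V_i}$. This matrix is positive semidefinite and has nonnegative entries. Its diagonal entries are at most $1$ and its row sums are at most $d$, so its spectrum lies in $[0,d]$.

Let $J=\lfloor\log_2d\rfloor$. Let $P_{i,0}$ be the spectral projection of $\Gamma_i$ for the interval $[0,2)$, and for $1\leq j\leq J$ let $P_{i,j}$ be the one for $[2^j,2^{j+1})$. Group the terms of
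\[
a=\sum_{j_1,j_2,j_3}(P_{1,j_1}\otimes P_{2,j_2}\otimes P_{3,j_3})a
\]
according to $j=\min\{j_1,j_2,j_3\}$ and the first $i$ with $j_i=j$. This writes $a$ as a sum of $3(J+1)$ tensors.

Consider one of them, $b$, and put $\lambda=2^j$. After renaming the classes so that $i=1$, we have $b=(P\otimes Q\otimes R)a$. Here $P=P_{1,j}$, while $Q$ and $R$ are sums of projections $P_{2,j'}$ and $P_{3,j'}$, respectively, with $j'\geq j$. The diagonal entries of $\lambda Q$ and $\lambda R$ are at most $1$. This is clear for $j=0$, and otherwise it follows from $\lambda Q\preceq\Gamma_2$ and $\lambda R\preceq\Gamma_3$. Since $Q\otimes R$ is an orthogonal projection, the Gram matrix $\Gamma$ of the slices $b_v$, $v\in V_1$, satisfies $\Gamma\preceq P\Gamma_1P$. Therefore
\[
\Gamma\preceq\Gamma_1\qquad\text{and}\qquad\Gamma\preceq2\lambda I .
\]

Take independent centred Gaussian vectors $y\in\RR^{V_2}$ and $z\in\RR^{V_3}$ with covariance matrices $\lambda Q$ and $\lambda R$. Define $x^b\in\RR^V$ to be $y$ on $V_2$, $z$ on $V_3$, and
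\[
x^b_v=\lambda^{-1}\langle b_v,y\otimes z\rangle\qquad\text{for }v\in V_1 .
\]
By the symmetries $y\mapsto-y$ and $z\mapsto-z$, we have $\EE x^b_T=0$ unless $T$ is a transversal triple or a pair inside one class. For a transversal triple, $\EE x^b_T=\lambda b_T$. The covariance matrix of $x^b$ is block diagonal with blocks $\Gamma,\lambda Q,\lambda R$. Hence it has norm at most $2\lambda$ and diagonal entries at most $1$.

Now choose the partition uniformly at random, choose one of the $3(J+1)$ tensors $b$ uniformly, and let $x=x^b$ with probability $1/\lambda$ and $x=0$ otherwise. Then $\EE x=0$, the covariance matrix $\Sigma$ of $x$ satisfies $\Sigma\preceq2I$, and for every triple $T$,
\[
\EE x_T=\tau\one_G(T),\qquad\text{where }\tau=\frac29\cdot\frac1{3(J+1)\sqrt d}.
\]
Add to $x$ an independent centred Gaussian vector with covariance matrix $2I-\Sigma$. This makes distinct coordinates uncorrelated and leaves the first and third moments unchanged. The sum is $2$-tame, so Lemma \ref{lem:tame} completes the proof.
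\end{proof}

For Theorem \ref{th:odd}.ii) we need two lemmas on degrees. Let $H$ be a nonempty $k$-partite $k$-graph with classes $V_1,\ldots,V_k$ and maximum degree at most $d$. For $\emptyset\neq I\subseteq[k]$, an \textit{$I$-set} consists of one vertex from each $V_i$ with $i\in I$. Let $\Delta_I$ be the largest number of edges containing an $I$-set, and put $h(I)=\log_d\Delta_I$. Thus $0\leq h(I)\leq1$ and $h([k])=0$. We call $H$ \textit{$\eta$-homogeneous} if
\begin{equation}\label{eq:hom}
h(I)+h(J)\leq h(I\cap J)+h(I\cup J)+2\eta\qquad\text{whenever }I\cap J\neq\emptyset .
\end{equation}
The first lemma is in the spirit of the partitions into uniform parts in \cite{ANSTV}.

\begin{lemma}\label{lem:split}
For every $\eta>0$, the edges of $H$ can be partitioned into at most $K=K(k,\eta)$ subgraphs that are $\eta$-homogeneous.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:hom} fails for $I,J$. Call an $I$-set \textit{heavy} if it lies in more than $d^{-\eta}\Delta_I$ edges. Let $H'$ consist of the edges containing a heavy $I$-set. In $H\setminus H'$ the parameter $\Delta_I$ drops by a factor of at least $d^\eta$. An $(I\cap J)$-set lies in at most $d^\eta\Delta_{I\cap J}/\Delta_I$ heavy $I$-sets, so
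\[
\Delta_J(H')\leq d^\eta\Delta_{I\cap J}\Delta_{I\cup J}/\Delta_I<d^{-\eta}\Delta_J .
\]
Thus $\sum_Ih(I)$ decreases by at least $\eta$ in each nonempty part. Repeated splitting therefore stops at depth at most $2^k/\eta$.
\end{proof}

Write $\ovl B=[k]\setminus B$. Call $B\subseteq[k]$ \textit{bad} if
\[
1\leq|B|\leq k/2,\qquad h(B)>3/4+2\eta\qquad\text{and}\qquad h(\ovl B)>1/2+2\eta .
\]
The parity of $k$ enters through the following lemma.

\begin{lemma}\label{lem:chain}
If $k$ is odd and $H$ is $\eta$-homogeneous, then some $i\in[k]$ lies in no bad set.
\end{lemma}

\begin{proof}
It suffices to show that the bad sets form a chain. Suppose that $B$ and $C$ are bad and incomparable. Since $k$ is odd, $\ovl B\cap\ovl C\neq\emptyset$. If $B\cap C=\emptyset$, then \eqref{eq:hom} gives $h(\ovl B)+h(\ovl C)\leq1+2\eta$, a contradiction.

So $B\cap C\neq\emptyset$. Let $I_1=B\cup\ovl C$, $I_2=C\cup\ovl B$ and $I_3=B\cup C$. Applying \eqref{eq:hom} to the intersecting pairs $(B,\ovl C)$, $(C,\ovl B)$ and $(B,C)$, we find
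\[
h(I_1)>1/4+2\eta,\qquad h(I_2)>1/4+2\eta,\qquad h(I_3)>1/2+2\eta .
\]
However, $I_1\cup I_2=(I_1\cap I_2)\cup I_3=[k]$ and $I_1\cap I_2\cap I_3=B\cap C$. Two more applications of \eqref{eq:hom} give $h(I_1)+h(I_2)+h(I_3)\leq1+4\eta$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $k\geq3$ be odd and $0<\eta<1/20$. Every $k$-graph of maximum degree at most $d$ satisfies $\rep(G)=O(d^{3/2+7\eta}\log n)$.
\end{proposition}

\begin{proof}
Put $\tau=d^{-3/4-3\eta}$. We claim that every $\eta$-homogeneous $H$ on $V$ admits a $k$-tame vector with
\begin{equation}\label{eq:piece}
\EE x_T=\tfrac{\tau}{2}\one_H(T)+O(\tau d^{-\eta})\qquad\text{for all }T .
\end{equation}
To see that this suffices, choose a uniformly random partition of $V$ into $k$ classes. By Lemma \ref{lem:split}, the transversal edges of $G$ split into exactly $K$ parts, each $\eta$-homogeneous or empty. Use the vector of a random part, taking the zero vector for an empty part. The moments are then $\tau'\one_G(T)+O(\tau d^{-\eta})$ with $\tau'=k!\,\tau/(2Kk^k)$, and Lemma \ref{lem:tame} applies with $\eta/2$.

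To prove the claim, assume by Lemma \ref{lem:chain} that $1$ lies in no bad set. Let $y_u$, $u\notin V_1$, be independent uniform signs, and put
\[
y_v=\tau\sum_{v\in e\in H}y_{e\setminus\{v\}}\qquad\text{for }v\in V_1 .
\]
Then $\|y_v\|_2\leq\tau\sqrt d\leq 1$ for $v\in V_1$. We distinguish three cases.

\smallskip
\noindent\underline{Case 1:} $|T\cap V_1|\leq1$. By orthogonality, $\EE y_T=\tau\one_H(T)$.

\smallskip
\noindent\underline{Case 2:} $|T\cap V_1|\geq3$. H\"older's inequality and hypercontractivity give
\[
\EE y_T=O\big((\tau\sqrt d)^3\big)=O(\tau d^{-6\eta}).
\]

\noindent\underline{Case 3:} $|T\cap V_1|=2$. Here $w_T:=\EE y_T$ is $\tau^2$ times the number of unordered pairs of edges of $H$ with symmetric difference $T$. In particular, $0\leq w_T\leq\tau^2d$. If $w_T>0$, then there is a set $B\ni1$ with $|B|\leq k/2$ such that $T$ consists of two vertices from each $V_i$, $i\in B$. If $h(B)\leq3/4+2\eta$, then
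\[
w_T\leq2^k\tau^2\Delta_B=O(\tau d^{-\eta}).
\]
Let $\mathcal T$ be the family of the remaining sets $T$ with $w_T>0$. For these, $h(\ovl B)\leq1/2+2\eta$ because $B$ is not bad. Given a vertex $u$, we count the relevant pairs by choosing the edge containing $u$, then $B$, and then the other edge. This gives
\begin{equation}\label{eq:load}
\sum_{u\in T\in\mathcal T}w_T\leq\tau^2\cdot d\cdot2^k\cdot d^{1/2+2\eta}=2^kd^{-4\eta}.
\end{equation}

It remains to cancel the moments indexed by $\mathcal T$. Mark each $T\in\mathcal T$ independently with probability $2w_T$. By \eqref{eq:load}, the probability $\pi_T$ that no other marked set meets $T$ is at least $1/2$. If $T$ is marked and meets no other marked set, keep it with probability $1/(2\pi_T)$. The kept sets form a matching $M$ with $\PP(T\in M)=w_T$ and $\PP(T,T'\in M)\leq4\tau^4d^2$ for $T\neq T'$.

Choose $z\in\{\pm1\}^V$ uniformly subject to $z_T=-1$ for all $T\in M$. Given $M$, the expectation of $z_T$ is $(-1)^j$ if $T$ is a union of $j$ members of $M$, and $0$ if it is not such a union. Hence $\EE z_T$ equals $-w_T$ on $\mathcal T$ and $0$ elsewhere, up to an error $O(\tau^4d^2)=O(\tau d^{-1/4})$. Taking $x=y$ or $x=z$ with equal probability proves \eqref{eq:piece}.
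\end{proof}

We finish the section by converting a binary code into a representation of a graph.

\begin{proposition}\label{prop:codes}
Let $d$ be sufficiently large and $\eps=1/(100d)$. Every graph of maximum degree at most $d$ satisfies $\rep(G)\leq L_B(n+1,\eps)+O(d^{7/4}\log n)$.
\end{proposition}

\begin{proof}
Let $C$ be a large constant. Repeating an optimal code, we obtain a code of length $t$ with
\[
Cd^{7/4}\log n\leq t\leq L_B(n+1,\eps)+Cd^{7/4}\log n .
\]
After changing signs of coordinates, its words are the all-one vector $\one$ and vectors $g_v$, $v\in V$. Put $h_v=d^{-1}\sum_{u\in N(v)}g_u$ and $\delta=d^{-1/4}$.

If each $g_v$ is multiplied by an independent uniform sign, then $\PP(|h_v(j)|>\delta)\leq2e^{-\sqrt d/2}$ for each coordinate $j$. So the event that $h_v$ has more than $\eps t$ such coordinates has probability at most $200de^{-\sqrt d/2}$. It is mutually independent of all but at most $d^2$ of the other events. By the Lov\'asz local lemma, we can fix the signs so that none of these events occurs.

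Let $h_v'$ be $h_v$ with its coordinates of absolute value above $\delta$ set to zero, and let $z_v=(1-\delta)g_v+h'_v$. Then $1-2\delta\leq|z_v(j)|\leq1$. Choose independent signs $x_v(j)$ with means $z_v(j)$. Each $x_v(j)$ and each $x_u(j)x_v(j)$ has variance at most $8\delta$. By Bernstein's inequality, each of $\langle x_v,\one\rangle$ and $\langle x_u,x_v\rangle$, $u\neq v$, is within $\eps t$ of its mean except with probability $2e^{-\Omega(\eps^2t/\delta)}<n^{-3}$. Fix an outcome where all of them are.

Expanding the inner products, we obtain $|\langle x_v,\one\rangle|\leq(2+1+1)\eps t$ and
\[
\left|\frac{\langle x_u,x_v\rangle}{t}-\frac{2(1-\delta)}{d}\one_G(uv)-\frac{|N(u)\cap N(v)|}{d^2}\right|\leq(4+10+1)\eps .
\]
The three error terms come from the code, the truncation and the rounding. Let $S_v=\{j:x_v(j)=1\}$, so that $4|S_u\cap S_v|=\langle\one+x_u,\one+x_v\rangle$. Since $23\eps<1/(4d)$, the quantity $4|S_u\cap S_v|/t-1$ is at most $5/(4d)$ for non-edges and at least $(7/4-2\delta)/d$ for edges. Thus a threshold separates the two.
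\end{proof}

\section{Lower Bounds of Theorems \ref{th:even}, \ref{th:dot} and \ref{th:codes}}\label{sec:lower}

Let $A(t,\eps)$ be the largest number of unit vectors in $\RR^t$ with pairwise inner products at most $\eps$. Note that $A(t,\eps)\geq2t$ for $\eps\geq0$. All three lower bounds come from the next proposition.

\begin{proposition}\label{prop:lower}
Let $d\geq3$, $n\geq2d$, $m=\lfloor d/3\rfloor$ and $\eps=100/(100+m)$. There is a bipartite graph $G$ with $n$ vertices and maximum degree at most $d$ such that
\[
A(\rho(G),\eps)\geq\frac{n}{(100d)^2}.
\]
\end{proposition}

The graph will be a blow-up of an expander. Averaging over the classes of the blow-up shows that the representing vectors cannot be both short and centred at the origin, while many long vectors yield a spherical code. Second eigenvalues were used earlier by Bilu and Linial \cite{BL} to bound the sphericity of dense graphs.

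Translation does not preserve a representation, so we centre the vectors by a Lorentz transformation. This step is modelled on the conformal centring used by Spielman and Teng \cite{ST} and on Forster's normalisation \cite{F}.

\begin{lemma}\label{lem:centre}
Let $0<\eps<1$, and let $G$ be a bipartite graph with $\rho(G)=t$ and more than $2(t+1)$ vertices. Then there are vectors $z_v\in\RR^t$ and a set $U$ of at most $3A(t,\eps)$ vertices such that:
\begin{enumerate}
\item[(a)] $\sum_vz_v=0$, and $\|z_v\|^2\leq25/\eps$ for all $v$;
\item[(b)] $\|z_v\|^2\leq1/\eps$ for $v\notin U$;
\item[(c)] for distinct $u,v\notin U$, we have $\langle z_u,z_v\rangle\geq0.98$ if $uv\in G$, and $\langle z_u,z_v\rangle\leq1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_v\in\RR^t$ represent $G$ with threshold $p$. Recall that $\RR^t$ contains at most $t+1$ vectors with pairwise negative inner products. Since $G$ has a larger independent set, $p>0$. Decrease $p$ slightly so that all the defining inequalities are strict. After a small perturbation, we may assume that $\|x_v\|^2\neq p$ for all $v$ and that the vectors $X_v=(x_v,\sqrt p)$ span $\RR^{t+1}$.

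Consider the bilinear form $[X,Y]=\sum_{i\leq t}X_iY_i-X_{t+1}Y_{t+1}$. Then $[X_v,X_v]\neq0$, and $[X_u,X_v]$ is positive on edges and negative on non-edges. Let
\[
\mathbb H=\{o\in\RR^{t+1}:\ [o,o]=-1,\ o_{t+1}>0\}.
\]
For $o\in\mathbb H$, the form is positive definite on the $t$-dimensional space $o^\perp=\{w:[w,o]=0\}$, which is the tangent space of $\mathbb H$ at $o$. We use Euclidean notation for the form on $o^\perp$. Write $X_v=c_v+s_vo$ with $c_v\in o^\perp$ and $s_v=-[X_v,o]$. Then
\begin{equation}\label{eq:lorentz}
[X_u,X_v]=\langle c_u,c_v\rangle-s_us_v .
\end{equation}

Put $\delta=\eps/100$ and
\[
q_v=s_v^2+\delta\|c_v\|^2=(1+\delta)s_v^2+\delta[X_v,X_v].
\]
For every $o$ we have $q_v\geq\delta|[X_v,X_v]|>0$. Since the $X_v$ span, $\max_v|s_v|\to\infty$ as $o\to\infty$. Hence $\sum_v\log q_v$ attains its minimum on $\mathbb H$, and we fix $o$ to be a minimiser. The derivative of $s_v$ in a direction $w\in o^\perp$ is $-\langle c_v,w\rangle$. It follows that the vectors
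\[
z_v=s_vc_v/q_v\in o^\perp
\]
sum to zero. As $q_v\geq2\sqrt\delta\,|s_v|\,\|c_v\|$, we also have $\|z_v\|^2\leq1/(4\delta)$. This proves (a).

Let $U=U_1\cup U_2$, where
\[
U_1=\{v:\ s_v\leq0\},\qquad U_2=\{v:\ 0<s_v<\sqrt\eps\,\|c_v\|\}.
\]
If $v\notin U$, then $\|z_v\|\leq\|c_v\|/s_v\leq\eps^{-1/2}$, which is (b). Moreover, $\sigma_v=s_v^2/q_v$ then lies in $[0.99,1]$. By \eqref{eq:lorentz},
\[
\langle z_u,z_v\rangle-\sigma_u\sigma_v=\frac{s_us_v}{q_uq_v}[X_u,X_v],
\]
and (c) follows.

It remains to bound $|U|$. For non-adjacent $u,v\in U_2$ we have $\langle c_u,c_v\rangle<s_us_v<\eps\|c_u\|\|c_v\|$. Since $G$ is bipartite, $|U_2|\leq2A(t,\eps)$.

Suppose that $U_1\neq\emptyset$. The point $o'=(0,\ldots,0,1)\in\mathbb H$ satisfies $-[X_v,o']=\sqrt p>0$ for all $v$, so $o'\neq o$. Write $o'=(\cosh\alpha)o+(\sinh\alpha)w$ with $\alpha>0$ and a unit vector $w\in o^\perp$, and put $a_v=\langle c_v,w\rangle$. Then $s_v\cosh\alpha-a_v\sinh\alpha>0$. For $v\in U_1$ this gives
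\[
a_v<s_v\coth\alpha\leq s_v\leq0 .
\]
Consequently, non-adjacent $u,v\in U_1$ satisfy
\[
\langle c_u-a_uw,\,c_v-a_vw\rangle=[X_u,X_v]+s_us_v-a_ua_v<0 .
\]
These vectors lie in a Euclidean space of dimension $t-1$. Hence $|U_1|\leq2t\leq A(t,\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By the theorem of Marcus, Spielman and Srivastava on $2$-lifts \cite{MSS}, for every $N=6\cdot2^j$ there is a cubic bipartite graph $F$ on $[N]$ whose second largest eigenvalue is at most $2\sqrt2$. Choose $N$ with $n/(2m)<N\leq n/m$. Replace each vertex $i$ of $F$ by an independent set $V_i$ of size $m$, and each edge by a complete bipartite graph. The resulting graph $G$ is bipartite and $3m$-regular. Adding isolated vertices does not decrease $\rho$, so it is enough to prove the inequality for $G$.

Let $t=\rho(G)$. If $Nm\leq2(t+1)$, then $A(t,\eps)\geq t+1\geq n/4$ and we are done. Otherwise apply Lemma \ref{lem:centre} and put $y_i=m^{-1}\sum_{v\in V_i}z_v$. Since $\sum_iy_i=0$ and $2\sqrt2/3<0.95$, the eigenvalue bound, applied in each coordinate, gives
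\begin{equation}\label{eq:expander}
\frac1{|F|}\sum_{ij\in F}\langle y_i,y_j\rangle\leq\frac{0.95}{N}\sum_{i=1}^N\|y_i\|^2 .
\end{equation}

Call $i$ \textit{clean} if $V_i\cap U=\emptyset$, and let $\beta N$ be the number of indices that are not clean. If $i$ is clean, then by (b) and (c),
\[
\|y_i\|^2\leq\frac{m/\eps+m(m-1)}{m^2}=1.01 .
\]
If $i$ and $j$ are clean and adjacent, then $\langle y_i,y_j\rangle\geq0.98$. For all $i$ we have $\|y_i\|^2\leq25/\eps$, and at most a $2\beta$-fraction of the edges of $F$ have an end that is not clean. Thus \eqref{eq:expander} yields
\[
0.98-\frac{52\beta}{\eps}\leq0.95\left(1.01+\frac{25\beta}{\eps}\right),
\]
so $\beta\geq\eps/4000$. Finally, $\eps\geq1/(2m)$, and therefore
\[
A(t,\eps)\geq\frac{|U|}{3}\geq\frac{\beta N}{3}\geq\frac{n}{48000m^2}\geq\frac{n}{(100d)^2}.\qedhere
\]
\end{proof}

Since $\eps\leq300/d$ and $\rho(G)\leq\rep(G)$, Propositions \ref{prop:codes} and \ref{prop:lower} prove Theorem \ref{th:codes}. For the other two theorems we use the following form of the Kabatiansky--Levenshtein bound \cite{KL}. We need it uniformly in $t$, so we include a proof in Section \ref{sec:appendix}.

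\begin{lemma}\label{lem:KL}
For $t\geq1$ and $0<\eps\leq100/101$, we have $\log A(t,\eps)=O\big((1+\eps^2t)\log(2/\eps)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:dot} and \ref{th:even}]
In Proposition \ref{prop:lower} we have $1/d\leq\eps\leq\min\{300/d,100/101\}$. Hence Lemma \ref{lem:KL} gives
\[
\log n\leq C'\left(1+\frac{\rho(G)}{d^2}\right)\log d
\]
for an absolute constant $C'$. If $n\geq d^{2C'}$, then $\rho(G)\geq d^2\log n/(2C'\log d)$. This proves Theorem \ref{th:dot}.

For $k=2\ell$ we use a construction of R\"odl and Sales \cite{RS}. Take the graph $G$ of Theorem \ref{th:dot} on $\lfloor n/\ell\rfloor$ vertices, replace its vertices $v$ by disjoint $\ell$-sets $Y_v$, and let $G'=\{Y_u\cup Y_v:uv\in G\}$. Add isolated vertices so that $G'$ has $n$ vertices. Its maximum degree is at most $d$. If the sets $S_y$ form a $p$-representation of $G'$, then the sets $\bigcap_{y\in Y_v}S_y$ form a $p$-representation of $G$. Hence $\rep(G')\geq\rep(G)\geq\rho(G)$. Together with Proposition \ref{prop:general}, this proves Theorem \ref{th:even}.
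\end{proof}

\section{Linear hypergraphs}\label{sec:linear}

For linear hypergraphs the truncation in Lemma \ref{lem:tame} can be avoided. We use instead the imaginary part of a Riesz product, a classical device in harmonic analysis (see \cite{B}).

\begin{proof}[Proof of Theorem \ref{th:linear}]
We begin with the upper bound. Let $\tau=\gamma/\sqrt d$, where $\gamma=\gamma(k)>0$ is small. The implicit constants in the moment estimates below do not depend on $\gamma$. Fix a partition $V=V_1\cup\dots\cup V_k$ and let $H$ consist of the transversal edges of $G$. For $v\in V_1$, let $L_v=\{e\setminus\{v\}:v\in e\in H\}$. Let $x_u$, $u\notin V_1$, be independent uniform signs, and put
\[
x_v=\frac12\operatorname{Im}\prod_{f\in L_v}(1+\mathrm{i}\tau x_f)\qquad\text{for }v\in V_1 .
\]
Then $|x_v|\leq\frac12(1+\tau^2)^{d/2}\leq1$. We claim that
\begin{equation}\label{eq:linear}
\EE x_T=\tfrac\tau2\one_H(T)+O(\gamma\tau)\qquad\text{for all }T .
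\end{equation}

This is clear if $T_1=T\cap V_1$ is empty. Otherwise let $L=\bigcup_{v\in T_1}L_v$. Since $G$ is linear and $k\geq3$, each $L_v$ is a matching and no set belongs to two of them. Thus $|L|\leq kd$, each vertex lies in at most $k$ members of $L$, and each member meets at most $k^2$ others. Expanding the products gives
\[
\EE x_T=2^{-|T_1|}\sum_F\pm\tau^{|F|}.
\]
Here $F\subseteq L$ ranges over the families that contain an odd number of members of each $L_v$, $v\in T_1$, and whose set of vertices of odd degree is $T\setminus T_1$. A term with $|F|=1$ occurs exactly when $T\in H$, and it contributes $\tau/2$.

Give a family $F$ the weight $\tau^{|F|}$. The intersection graph of $L$ has maximum degree at most $k^2$, so a member of $L$ lies in at most $(3k^2)^j$ connected families of size $j$. A connected component of a family in the sum is of one of two kinds.
\begin{enumerate}
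\item[i)] It meets $T\setminus T_1$. Connected families of this kind have total weight $O(\tau)$, and those with at least two members have total weight $O(\tau^2)$.
\item[ii)] All its degrees are even, so it has at least three members. Connected families of this kind have total weight $O(d\tau^3)=O(\gamma^2\tau)$.
\end{enumerate}
It follows that the families with two or more components have total weight $O(\tau^2)$. Hence all terms with $|F|\geq2$ contribute $O(\tau^2+\gamma^2\tau)=O(\gamma\tau)$, which proves \eqref{eq:linear}.

Averaging over a uniformly random partition gives $\EE x_T=\frac{k!\,\tau}{2k^k}\one_G(T)+O(\gamma\tau)$. For small enough $\gamma$, Lemma \ref{lem:sample} yields $\rep(G)=O(d\log n)$.

For the lower bound, put $m=\lfloor n/k\rfloor\geq d$. R\"odl and Sales \cite[Lemma 4.3]{RS} proved that for $k\geq 3$, $m\geq m_0(k)$ and $d\leq m$ there are at least $(m^{k-1}/d)^{md/(2k^2)}$ linear $k$-partite $k$-graphs of maximum degree at most $d$ on $k$ fixed classes of size $m$. This number is at least $m^{md/(2k^2)}$. At most $(t+1)2^{tn}$ hypergraphs on a fixed $n$-set have a representation on $[t]$, so some linear $k$-graph needs $t=\Omega(d\log n)$.
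\end{proof}

\section{Concluding Remarks}

\subsection{Odd uniformity}

Define the exponent
\[
\alpha_k=\limsup_{d\to\infty}\ \limsup_{n\to\infty}\ \log_d\frac{\rep(n,d,k)}{\log n}.
\]
We have proved that $\alpha_k=2$ for even $k$ and that $\alpha_3=1$. For odd $k\geq5$ we have not determined $\alpha_k$, and our results give only $1\leq\alpha_k\leq3/2$. The proof of Proposition \ref{prop:three} does not extend directly, because the Gaussian correction removes second moments but not fourth moments.

\subsection{The remaining logarithms}

By Theorem \ref{th:codes}, removing the factor $\log d$ for graphs requires progress on codes. We know of no such obstacle for $3$-graphs. There the logarithms come from the truncation and from the dyadic decomposition of the spectrum, and Theorem \ref{th:linear} suggests that they are not needed.

\begin{conjecture}
$\rep(n,d,3)=O(d\log n)$.
\end{conjecture}

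\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:KL}]
Unit vectors with inner product at most $100/101$ are at distance more than $0.14$, so comparing volumes gives $A(t,\eps)\leq16^t$. We may therefore assume that $\eps\leq1/5$ and $t\geq3$.

Let $P_0=1,P_1,\ldots$ be the Gegenbauer polynomials, normalised to have positive leading coefficients and to be orthonormal for the distribution of one coordinate of a uniform unit vector in $\RR^t$. Put $P_{-1}=0$. We use the following standard facts (see \cite{DGS}).
\begin{enumerate}
\item[i)] The kernel $P_i(\langle u,v\rangle)$ is positive semidefinite on the unit sphere.
\item[ii)] Each product $P_iP_j$ is a nonnegative combination of $P_0,P_1,\ldots$.
\item[iii)] $P_i(1)^2$ is the dimension of the space of spherical harmonics of degree $i$, which is at most $\binom{t+i}{i}$.
\item[iv)] $xP_i=a_{i+1}P_{i+1}+a_iP_{i-1}$, where $a_0=0$ and $a_i=\sqrt{\frac{i(i+t-3)}{(2i+t-2)(2i+t-4)}}$ for $i\geq1$.
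\end{enumerate}

Let $j=\lceil24\eps^2t\rceil\leq t$. Then $a_j^2\geq j/(6t)\geq4\eps^2$. Put $f=P_{j-1}+P_j$. By iv),
\[
(x-\eps)f=(a_j-\eps)f+a_{j+1}P_{j+1}+a_{j-1}P_{j-2}.
\]
Hence $\Phi=(x-\eps)f^2$ is a nonnegative combination of the $P_i$, in which $P_0$ has coefficient $2(a_j-\eps)\geq2\eps$. Also $\Phi\leq0$ on $[-1,\eps]$. Summing $\Phi(\langle u,v\rangle)$ over all ordered pairs from a code of size $M=A(t,\eps)$, we obtain
\[
2\eps M^2\leq M\Phi(1)\leq4M\binom{t+j}{j}.
\]
Since $\binom{t+j}{j}\leq(2et/j)^j\leq\eps^{-2j}$, it follows that $M\leq2\eps^{-3-48\eps^2t}$.
\end{proof}

\end{document}
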